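\documentclass[12pt, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Tame Sheaves, Homological Dimension, and the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the homological dimension of the category of sheaves of vector spaces on the semialgebraic site of $\R^n$. If $2^{\aleph_0}=\aleph_m$, it is $n+\min(n,m+1)$. The same is true for every o-minimal expansion of the real field in a countable language. For the subanalytic site of an $n$-manifold this number is always a lower bound, and it is the exact value when $n\leq 2$ or $m<n$. In particular, the continuum hypothesis holds if and only if subanalytic sheaves on $\R^3$ have homological dimension $5$.
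\end{abstract}

\section{Introduction}

Sheaves on the semialgebraic site of $\R^n$ \cite{Delfs}, on its o-minimal generalizations \cite{EJP}, and on the subanalytic site of a real analytic $n$-manifold \cite{KS2} are defined by admitting only tame open sets and essentially finite coverings. With coefficients in a field, each of these categories has three basic features (see \cite{EP}, \cite{Pr1}):
\begin{enumerate}
\item It is a Grothendieck category, and so has enough injectives.
\item Its objects are the filtered colimits of constructible sheaves.
\item The cohomology of a relatively compact tame open set vanishes above degree $n$.
\end{enumerate}
These features leave undetermined the \textit{homological dimension} of the category, that is, the supremum of the $q$ such that
$$\Ext^q(G,F)\neq 0\quad\text{for some sheaves }F\text{ and }G.$$

For ordinary sheaves on an $n$-manifold this number is at most $n+1$ \cite[Exercises II.10 and III.2]{KS1}. For tame sheaves the difficulty is that $G$ may be an uncountable colimit, so that $\Ext^q(G,F)$ involves higher derived limits. Prelli \cite{Pr2} bounded the homological dimension of o-minimal and subanalytic sheaves under cardinality assumptions; in the subanalytic case he showed it finite if $2^{\aleph_0}<\aleph_\omega$. This left open the value of the dimension, and even whether cardinal arithmetic has any real bearing on it. There is a precedent for its having one. Osofsky \cite{Os} showed that if $2^{\aleph_0}=\aleph_m$, then the field $\R(x_1,\dots,x_n)$ has projective dimension $\min(n,m+1)$ over $\R[x_1,\dots,x_n]$.

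Our main result, Theorem~\ref{main}, is that if $2^{\aleph_0}=\aleph_m$ then semialgebraic sheaves on $\R^n$ have homological dimension exactly
\begin{align}\label{formula} n+\min(n,m+1).\end{align}
The same holds for every o-minimal expansion of the real field in a countable language, such as $\R_{\exp}$. In section 3 we show that (\ref{formula}) is a lower bound for every o-minimal expansion of the real field, and hence for subanalytic sheaves. This already gives the exact value when $m<n$, and shows that the continuum hypothesis (CH) is equivalent to the value $5$ in dimension $3$. Section 4 proves the matching upper bound for countable languages. In section 5 we show that subanalytic sheaves on a surface have homological dimension $4$. Thus (\ref{formula}) holds for subanalytic sheaves in every dimension under either CH or the Proper Forcing Axiom (PFA). We do not determine the subanalytic value when $3\leq n\leq m$; this is among the questions of section 6.

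Section 2 fixes notation and collects the homological tools. All proofs are carried out in ZFC, and the only set-theoretic device they use beyond counting is that of elementary submodels, for which see \cite{Jech}. For cell decomposition, dimension and definable choice in o-minimal structures, see \cite{vdD}.

\section{Background and Notation}

Throughout, $k$ is a field, $n\geq 1$, and $2^{\aleph_0}=\aleph_m$. The ordinal $m$ may be infinite, in which case (\ref{formula}) equals $2n$. We let $\cR$ be an o-minimal expansion of the real field, and \textit{definable} means definable in $\cR$ with parameters. A \textit{rational box} is a product of open intervals with rational endpoints.

Let $\Omega=(0,1)^n$. For definable $V\subseteq\Omega$, let $\wt V$ be the set of ultrafilters on the algebra of definable subsets of $\R^n$ which contain $V$. We identify points with principal ultrafilters. Every $p\in\wt\Omega$ converges to a point of $[0,1]^n$, its \textit{center}. The \textit{basic} open subsets of $\wt\Omega$ are the sets $\wt V$ with $V$ open and definable. We use the following facts from \cite{EJP} and \cite{EP}, writing $k_Z$ for the constant sheaf on a locally closed set $Z$, extended by zero.

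(i) $\wt\Omega$ is a spectral space of Krull dimension $n$, whose quasi-compact open sets are the basic ones. In particular, their cohomology commutes with direct sums.

(ii) Sheaves on the site of definable open subsets of $\Omega$, with finite coverings, are the same as sheaves on $\wt\Omega$.

(iii) If $Q$ is an open cube with closure $K\subseteq\Omega$, then $H^n(\wt K,k_{\wt Q})\cong k$. This is the cohomology of a cube relative to its boundary.

Write $h_n(\cR)$ for the homological dimension of the category of sheaves of $k$-vector spaces on $\wt\Omega$. Since $\Omega$ is semialgebraically homeomorphic to $\R^n$, this is the number discussed in the introduction. For a sheaf or bounded complex of sheaves $C$, write $\pd C\leq d$ if $\Ext^q(C,F)=0$ for all sheaves $F$ and all $q>d$.

\begin{thm}\label{sch} \cite{Sch}, \cite[Tag 0A3G]{Stacks} Let $Y$ be a spectral space of Krull dimension at most $n$, and let $Z\subseteq Y$ be closed with quasi-compact complement. Then $H^q_Z(Y,F)=0$ for every abelian sheaf $F$ and every $q>n$.
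\end{thm}

Thus $\pd k_{\wt V\setminus\wt W}\leq n$ for all definable open $V,W\subseteq\Omega$. We reach other sheaves by the following form of Auslander's lemma \cite{Aus}.

\begin{lem}\label{aus} Let a bounded complex $C$ be the union of a continuous well-ordered chain of subcomplexes $C_\beta$. If $\pd C_0\leq d$ and $\pd(C_{\beta+1}/C_\beta)\leq d$ for all $\beta$, then $\pd C\leq d$.
\end{lem}

\begin{proof} Let $I$ be an injective resolution of $F$, and let $z$ be a cocycle of degree $q>d$ in $\Hom(C,I)$. We choose compatible primitives of $z$ on the $C_\beta$, starting with any primitive on $C_0$. A primitive on $C_\beta$ extends by injectivity to a cochain $y$ on $C_{\beta+1}$. Then $z-dy$ is a cocycle on $C_{\beta+1}/C_\beta$, hence a coboundary, and we correct $y$ by a primitive of it. At limits we take unions.
\end{proof}

Any sheaf can be built up by adjoining sections over basic open sets one at a time. The successive quotients are then quotients of sheaves $k_{\wt V}$. As $k$ is a field, they have the form $k_{\wt V\setminus U}$ with $U\subseteq\wt V$ open. Hence:

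\begin{obs}\label{red} $h_n(\cR)$ is the supremum of the numbers $\pd k_{\wt V\setminus U}$. In particular, if $d\geq n$ and $\pd k_U\leq d$ for every open $U\subseteq\wt\Omega$, then $h_n(\cR)\leq d+1$.
\end{obs}

The same reduction applies to the subanalytic site of a real analytic $n$-manifold. Its sheaves are those on a space covered by open copies of $\wt\Omega$, formed for the structure $\Ran$ of globally subanalytic sets \cite{EP}. We may take each $\wt V$ inside one such copy, and $\pd k_{\wt V\setminus U}$ can be computed on $\wt V$. So subanalytic sheaves on any nonempty $n$-manifold have homological dimension $h_n(\Ran)$.

The next estimate is of the kind found by Goblot \cite{Gob} for derived limits; compare \cite{Pr2}.

\begin{cor}\label{card} If $j<\omega$ and $U$ is a union of at most $\aleph_j$ basic open sets, then $\pd k_U\leq n+j$. Consequently $h_n(\cR)\leq n+m+1$ when $m$ is finite.
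\end{cor}

\begin{proof} Write $U=\bigcup_{\alpha<\omega_j}\wt V_\alpha$ and $U_\alpha=\bigcup_{\beta<\alpha}\wt V_\beta$. By Lemma~\ref{aus} it suffices to bound $\pd k_{\wt V_\alpha\setminus U_\alpha}$. For $j=0$ this is Theorem~\ref{sch}. For $j>0$, apply the inductive hypothesis to $\wt V_\alpha\cap U_\alpha$. The last assertion holds because $\Omega$ has only $2^{\aleph_0}$ open subsets.
\end{proof}

\section{Nontrivial families and $h_n$}

\begin{thm}\label{lower} For every $\cR$ we have $h_n(\cR)\geq n+\min(n,m+1)$.
\end{thm}

\begin{cor}\label{CH} If $m<n$ then $h_n(\cR)=n+m+1$. Moreover, for $1\leq j<\omega$,
$$2^{\aleph_0}=\aleph_j\quad\text{if and only if}\quad h_{j+2}(\cR)=2j+3.$$
In particular, CH holds if and only if subanalytic sheaves on $\R^3$ have homological dimension $5$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{CH}] The first assertion combines the theorem with Corollary~\ref{card}. It gives $h_{j+2}(\cR)=j+m+3$ if $m\leq j$. If $m>j$, the theorem gives $h_{j+2}(\cR)\geq 2j+4$.
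\end{proof}

We will detect an $\Ext$ class by a family of functions which is nontrivial modulo finite sets. Marde\v{s}i\'c and Prasolov \cite{MP} introduced such a translation for $\lim^1$, and Bergfalk \cite{Ber} extended it to higher derived limits. Our family lies in the top degree of its complex, so it need satisfy no coherence condition.

Let $r=\min(n-1,m)$, and write $(t,x_1,\dots,x_{n-1})$ for the coordinates of $\Omega$. For $1\leq i\leq r$ choose $\Lambda_i\subseteq(0,1)$ of cardinality $\aleph_i$. For $S\subseteq\{1,\dots,r\}$ let $\Lambda_S=\prod_{i\in S}\Lambda_i$, and let $\Lambda=\Lambda_{\{1,\dots,r\}}$. Each $a\in\Lambda_S$ determines a wedge
$$W_a=\{(t,x)\in\Omega : |x_i-a_i|<t\text{ for all }i\in S\}.$$
For $l\geq 1$, take the finitely many open cubes of the grid of mesh $2^{-l-2}$ whose closures lie in $\Omega\cap\{2^{-l}<t<2^{-l+1}\}$. Let $\mathcal Q$ be the countable set of all these cubes, and let
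$$I_a=\{Q\in\mathcal Q:\overline Q\subseteq W_a\}.$$
This set is infinite, since it contains a cube for every large $l$. Let $E$ be a vector space with basis $\{\varepsilon_a: a\in\Lambda\}$. For $a\in\Lambda$, let $a^i$ be the result of deleting the $i$th coordinate; note that $I_a\subseteq I_{a^i}$.

\begin{defin} A family of functions $\phi_a:I_a\to E$ $(a\in\Lambda)$ is \emph{trivial} if there are functions $\psi^i_b:I_b\to E$, for $1\leq i\leq r$ and $b\in\Lambda_{\{1,\dots,r\}\setminus\{i\}}$, such that for every $a\in\Lambda$
$$\phi_a(Q)=\sum_{i=1}^r\psi^i_{a^i}(Q)\quad\text{for all but finitely many }Q\in I_a.$$
\end{defin}

The counting in the next proof goes back to Kuratowski and Sierpi\'nski (see \cite{Kur}). Aoki \cite{Aoki} makes a related cohomological use of products of sets of increasing size.

\begin{lem}\label{nontriv} The family of constant functions $\phi_a\equiv\varepsilon_a$ is not trivial.
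\end{lem}

\begin{proof} Given functions $\psi^i_b$, let $N^i_b\subseteq\Lambda_i$ be the set of $i$th coordinates of those $a$ for which $\varepsilon_a$ occurs in some value of $\psi^i_b$. This set is countable. Choose $a_r,a_{r-1},\dots,a_1$ in turn, taking $a_i\in\Lambda_i$ outside $N^i_b$ for every $b$ whose coordinates above $i$ are $a_{i+1},\dots,a_r$. This is possible because there are at most $\aleph_{i-1}$ such $b$. For the resulting $a$, the vector $\varepsilon_a$ occurs in no value of any $\psi^i_{a^i}$. So the required equation fails at every point of the infinite set $I_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}] We find $G$ and $F$ with $\Ext^{n+r+1}(G,F)\neq 0$. Let $\Omega_l=\Omega\cap\{t>2^{-l}\}$, and let $Z=\wt\Omega\setminus\bigcup_l\wt\Omega_l$ be the closed set on which $t$ is infinitesimal. If $a\neq a'$ lie in the same $\Lambda_S$, then $W_a\cap W_{a'}\subseteq\Omega_l$ for some $l$. So the sets $Z_a=\wt W_a\cap Z$ $(a\in\Lambda_S)$ are pairwise disjoint and open in $Z$.

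Form the Koszul complex $K_r\to\dots\to K_0=k_Z$ with
$$K_j=\bigoplus_{|S|=j}\ \bigoplus_{a\in\Lambda_S}k_{Z_a},$$
whose differential is the alternating sum of the inclusions. Its stalk at a point of $Z$ is the augmented chain complex of a possibly empty simplex. It is therefore a resolution of a quotient $G$ of $k_Z$. By Corollary~\ref{card}, applied to $\wt W_a\setminus Z$, each $K_j$ has $\pd K_j\leq n+1$. Put $X_a=\Ext^{n+1}(k_{Z_a},F)$. Dimension shifting gives, for any $F$,
\begin{align}\label{top}\Ext^{n+r+1}(G,F)\cong\coker\Big(\prod_{|S|=r-1}\ \prod_{b\in\Lambda_S}X_b\longrightarrow\prod_{a\in\Lambda}X_a\Big),\end{align}
where the first product is zero if $r=0$. Also, since $H^{n+1}(\wt W_a,F)=0$,
$$X_a\cong\coker\big(H^n(\wt W_a,F)\to H^n(\wt W_a\setminus Z,F)\big).$$

Now take $F=\bigoplus_{Q\in\mathcal Q}k_{\wt Q}\otimes E$. The summand indexed by $Q$ is supported on $\wt K$, where $K=\overline Q$. By (iii), its $n$th cohomology on any open set containing $\wt K$ is $E$, compatibly with restriction. Projection to the summands therefore gives, for each $S$ and $a\in\Lambda_S$, a map
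$$\pi_a:H^n(\wt W_a\setminus Z,F)\longrightarrow\prod_{I_a}E.$$
This map is surjective. Indeed, given $\phi:I_a\to E$, let $c_l\in H^n(\wt W_a\cap\wt\Omega_l,F)$ be the sum of the classes $\phi(Q)$ over the finitely many $Q\in I_a$ with $\overline Q\subseteq\Omega_l$. All other cubes of $I_a$ are disjoint from $\Omega_l$, so the $c_l$ are compatible. By the Milnor sequence they lift to a class on the increasing union $\wt W_a\setminus Z$, and $\pi_a$ sends this class to $\phi$.

By (i), $\pi_a$ sends classes restricted from $\wt W_a$ to finitely supported functions. We obtain surjections $X_a\to\prod_{I_a}E/\bigoplus_{I_a}E$ which commute with restriction. Hence (\ref{top}) maps onto the group of all families $(\phi_a)_{a\in\Lambda}$ modulo the trivial ones. That group is nonzero by Lemma~\ref{nontriv}.
\end{proof}

\section{Computing $h_n$ for countable languages}

\begin{thm}\label{main} If the language of $\cR$ is countable, then $h_n(\cR)=n+\min(n,m+1)$.
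\end{thm}

By Theorem~\ref{lower} and Corollary~\ref{card}, it remains to show that $h_n(\cR)\leq 2n$. So fix an open $U\subseteq\wt\Omega$; by Observation~\ref{red} it is enough to prove $\pd k_U\leq 2n-1$. Let $\cU$ be the set of definable open $V$ with $\wt V\subseteq U$, and let $O=\bigcup\cU\subseteq\Omega$.

We will filter $k_U$ by a chain of elementary submodels, filter each quotient in the same way, and continue until the pieces are countable. The device goes back to Davies \cite{Dav}. Each round could raise the projective dimension by one, and our task is to bound the total loss in terms of $n$ alone.

Fix a basis $B$ of $\R$ for the pregeometry of definable closure. Fix also a large regular $\theta$ and a well-ordering $\lhd$ of $H(\theta)$. A \textit{model} is an elementary submodel of $(H(\theta),\in,\lhd)$ having $\cR$, $B$ and $\cU$ as elements. Intersections of models are models. Since the language is countable, a definable set belongs to a model $M$ if and only if it is definable over $B\cap M$. Put
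\begin{align*}
U_M&=\textstyle\bigcup\{\wt V: V\in\cU\cap M\},\\
[p]_M&=\{q\in\wt\Omega: q\cap M=p\cap M\},\\
\dim(p/M)&=\min\{\dim W: W\in p\cap M\}.
\end{align*}
By compactness, a definable set lies in every member of $[p]_M$ if and only if it contains a member of $p\cap M$. So $[p]_M$ determines $\dim(p/M)$. It also determines whether $p\in U_M$, since by elementarity this happens exactly when some member of $p\cap M$ is contained in a member of $\cU$.

For a point $s\in\R^\ell$, the number $\dim(s/M)$ is defined likewise, and it equals the rank of $s$ over $\R\cap M$. Call $s$ \textit{generic} over $M$ if this rank is $\ell$. In that case any definable set in $M$ whose closure contains $s$ contains a rational box around $s$, and any definable map in $M$ defined at $s$ is $C^1$ near $s$.

\begin{lem}\label{interp} If $M,N$ are models and $[p]_M\subseteq[p]_N$, then $[p]_N=[p]_{M\cap N}$.
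\end{lem}

\begin{proof} Let $V\in p\cap N$, and take $W\in p\cap M$ with $W\subseteq V$. Write $V=V_s$, where the family $(V_t)$ is definable over $B\cap M\cap N$ and $s$ lists distinct elements of $B\setminus M$. Then $s$ is generic over $M$, so $\{t: W\subseteq V_t\}$ contains a rational box $I\ni s$. The set $\bigcap_{t\in I}V_t$ belongs to $M\cap N$ and lies between $W$ and $V$. Hence $V$ lies in every member of $[p]_{M\cap N}$.
\end{proof}

\begin{lem}\label{drop} If $M\subseteq N$ and $[p]_N\neq[p]_M$, then some $q\in[p]_M$ has $\dim(q/N)<\dim(p/M)$.
\end{lem}

\begin{proof} There is a definable $V\in N$ such that every member of $p\cap M$ meets both $V$ and its complement. Fix a cell $W_0\in p\cap M$ of dimension $\dim(p/M)$. The boundary $Y$ of $V\cap W_0$ relative to $W_0$ belongs to $N$ and has smaller dimension. The cells $W\subseteq W_0$ in $p\cap M$ form a base of $p\cap M$, and each of them is connected and so meets $Y$. Let $q$ be an ultrafilter extending $(p\cap M)\cup\{Y\}$.
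\end{proof}

The third lemma is the one that makes our bound sharp.

\begin{lem}\label{thin} Let $M\subseteq N$ be models, and let $e\in\Omega\setminus O$ satisfy $\dim(e/M)=n$ and $\dim(e/N)\geq n-1$. Then $e$ is not in the closure of any $V\in\cU\cap N$.
\end{lem}

\begin{proof} Suppose that $e\in\overline V$; note that $e\notin V$. After permuting coordinates, $e=(y_0,z_0)$ with $y_0\in\R^{n-1}$ generic over $N$. Take a cell decomposition in $N$ which partitions $V$. Then $y_0$ lies in an open cell, $e$ lies on the graph of a function $g$ over that cell, and one of the two adjacent bands is contained in $V$. Say it is the upper one. There are then a rational $c>z_0$ and a rational box $P\ni y_0$ such that $\{(y,z):y\in P,\ g(y)<z<c\}\subseteq O$.

Write $g=f(s,\cdot)$ near $y_0$, where $f\in M$ is definable, $s\in\R^\ell\cap N$, and $\ell$ is as small as possible. Minimality makes $s$ generic over $M$, so $(s,y_0)$ is generic over $M$ as well. Also $\ell\geq1$, because $e$ is generic over $M$. Shrinking $P$, we may assume that $g=f(s,\cdot)$ on $P$, and that $f$ is $C^1$ and less than $c$ on a rational box $I\times P\ni(s,y_0)$. Define
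\begin{align*}
\Sigma&=\{t\in I:(y,z)\in O\text{ whenever }y\in P\text{ and }f(t,y)<z<c\},\\
G_t&=\{y\in P:(y,f(t,y))\notin O\}.
\end{align*}
Both $\Sigma$ and the map $t\mapsto G_t$ belong to $M$. We have $s\in\Sigma$, $y_0\in G_s$, and
\begin{align}\label{env} f(t,y)\leq f(t',y)\quad\text{whenever }t,t'\in\Sigma\text{ and }y\in G_t.\end{align}

Enumerate the rational boxes of $\R^{n-1}$. By elementarity there are $t_j\in\Sigma\cap M$ converging to $s$ such that $G_{t_j}$ meets each of the first $j$ boxes that $G_s$ meets. Since $s\notin M$ we have $t_j\neq s$, and we may assume that $(t_j-s)/|t_j-s|$ converges to a unit vector $v$. Every $y\in G_s$ is a limit of points $y_j\in G_{t_j}$, and (\ref{env}) gives
$$f(t_j,y_j)-f(s,y_j)\ \leq\ 0\ \leq\ f(t_j,y)-f(s,y).$$
Dividing by $|t_j-s|$ and passing to the limit, we get $\partial_vf(s,y)=0$ for all $y\in G_s$. By elementarity some unit vector $v$ with this property lies in $N$. As $y_0\in G_s$ is generic over $N$, the function $\partial_vf(s,\cdot)$ then vanishes on a rational box $P'\ni y_0$.

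By definable choice and the genericity of $s$ over $M$, there is a continuous unit vector field $v(t)$ near $s$ with $\partial_{v(t)}f(t,\cdot)=0$ on $P'$. Along an integral curve through $s$, the function $f(t,\cdot)$ on $P'$ does not change, while some coordinate of $t$ does. So $f(s',\cdot)=g$ on $P'$ for some $s'$ having a rational coordinate, and by elementarity we may take $s'\in N$. This contradicts the minimality of $\ell$.
\end{proof}

\begin{defin} A \emph{cube} is a family of models $\mathbf M=(M_T)_{T\subseteq J}$, with $J$ a finite ordered set, such that $M_T\cap M_{T'}=M_{T\cap T'}$. Its \emph{complex} $C(\mathbf M)$ is the total complex of the diagram $T\mapsto k_{U_{M_T}}$, with $T$ placed in homological degree $|J\setminus T|$.
\end{defin}

The stalks of this complex are combinatorial. If $\cC\subseteq\mathcal P(J)$ is convex under inclusion, let $H_*(\cC)$ be the homology of the following complex. It has basis $\cC$, with $T$ in degree $|J\setminus T|$, and its differential is
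$$T\mapsto\sum_{i\notin T}(-1)^{|\{j\in T\,:\,j<i\}|}\,(T\cup\{i\}),$$
with terms outside $\cC$ omitted. Upward closed subsets of $\cC$ give subcomplexes, and $H_*(\mathcal P(J))=0$ if $J\neq\varnothing$. The stalk of $C(\mathbf M)$ at $p$ is the complex of $\{T:p\in U_{M_T}\}$.

Partition $\mathcal P(J)$ into \textit{$p$-classes} according to the value of $[p]_{M_T}$. Each class is convex, and has a least element by Lemma~\ref{interp}. Listing the classes so that smaller values of $[p]_{M_T}$ come first yields a filtration by subcomplexes, whence:

\begin{obs}\label{filt} If a convex set $\cC$ is a union of $p$-classes each having $H_j=0$, then $H_j(\cC)=0$.
\end{obs}

The next proof follows the deletion--contraction induction used for matroid complexes \cite{PB}.

\begin{lem}\label{class} Let $\cC$ be a $p$-class with least element $T_0$. Put $d=\dim(p/M_{T_0})$ and $\mu=\min\{\dim(q/M_J):q\in[p]_{M_{T_0}}\}$. Then $H_j(\cC)=0$ for $j>d-\mu$.
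\end{lem}

\begin{proof} Passing to the face of the cube above $T_0$, we may assume that $T_0=\varnothing$. We induct on $|J|$. If $J=\varnothing$ then $\mu=d$ and the claim is clear. Otherwise fix $i\in J$. If $T\cup\{i\}\in\cC$ for every $T\in\cC$, then the complex is the cone of an isomorphism and is acyclic. So suppose that $T\in\cC$ and $T\cup\{i\}\notin\cC$.

The members of $\cC$ containing $i$ span a subcomplex. It is zero if $\{i\}\notin\cC$. Otherwise it is the complex of the least class of the face above $\{i\}$, which has the same $d$ and $\mu$. By induction its homology vanishes above degree $d-\mu$.

The quotient is the complex of the least class of the face below $J'=J\setminus\{i\}$, with degrees raised by one. That class has the same $d$, and has $\mu'=\min\{\dim(q/M_{J'}):q\in[p]_{M_\varnothing}\}$ in place of $\mu$. So it suffices to show that $\mu<\mu'$. Choose $q$ attaining $\mu'$. Then $[q]_{M_T}=[p]_{M_T}$, and this set contains more than one type over $M_{T\cup\{i\}}$. If $[q]_{M_J}$ were equal to $[q]_{M_{J'}}$, then $[q]_{M_{J'}}\subseteq[q]_{M_{T\cup\{i\}}}$, and Lemma~\ref{interp} would give $[q]_{M_{T\cup\{i\}}}=[q]_{M_T}$, a contradiction. Hence Lemma~\ref{drop} applies to $q$ and $M_{J'}\subseteq M_J$, and $\mu<\mu'$.
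\end{proof}

\begin{lem}\label{stalk} If $J\neq\varnothing$, then the homology sheaves of $C(\mathbf M)$ vanish in degrees $j\geq n-1$.
\end{lem}

\begin{proof} Fix $p\in\wt\Omega$, with center $e$. The set $\Psi=\{T:p\notin U_{M_T}\}$ is downward closed and is a union of $p$-classes. Since $\mathcal P(J)$ is acyclic, we must show that $H_j(\Psi)=0$ for $j\geq n$.

Call a $p$-class \textit{exceptional} if it has homology in some degree $j\geq n$. For such a class, Lemma~\ref{class} forces $d=n$ and $\mu=0$. Thus $[p]_{M_{T_0}}$ contains a principal ultrafilter, which must be $e$ because $M_{T_0}$ contains the rational boxes. So $e\in\Omega$, and $e$ is generic over $M_{T_0}$.

If $\Psi$ contains no exceptional class, we are done by Observation~\ref{filt}. Suppose it contains one. Then $e$ is generic over $M_\varnothing$. Moreover $e\notin O$, since otherwise a rational box around $e$ would lie in $\cU$, and $\Psi$ would be empty. Let
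$$\Delta=\{T:\dim(e/M_T)\geq n-1\}.$$
This set is downward closed, and $\Delta\subseteq\Psi$ by Lemma~\ref{thin}.

We claim that $\Delta$ is a union of $p$-classes. It is enough to see that if $M\subseteq N$ and $\dim(e/N)<\dim(e/M)=\ell$, then $[p]_N\neq[p]_M$. Take a coordinate projection $\pi$ onto $\R^\ell$ with $\pi(e)$ generic over $M$, and a definable $Y\in N$ with empty interior which contains $\pi(e)$. For $W\in p\cap M$, the point $\pi(e)$ lies in the closure of $\pi(W)$, hence in its interior. So $W$ meets both $\pi^{-1}(Y)$ and its complement, which proves the claim.

It follows that $\Psi\setminus\Delta$ is a union of non-exceptional classes, and so has no homology in degrees $j\geq n$. The complement of $\Delta$ in $\mathcal P(J)$ is a union of $e$-classes with $d\leq n-2$. By Lemma~\ref{class}, applied to $e$ in place of $p$, it has no homology above degree $n-2$. Since $\mathcal P(J)$ is acyclic, $H_j(\Delta)=0$ for $j\geq n$. The long exact sequence relating $\Psi\setminus\Delta$, $\Psi$ and $\Delta$ finishes the proof.
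\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] We show that $\pd C(\mathbf M)\leq 2n-1$ for every cube $\mathbf M$, by induction on $\kappa=|\cU\cap M_J|$. This suffices, because the cube consisting of $H(\theta)$ alone has complex $k_U$.

Case 1: $\kappa\leq\aleph_0$. If $J=\varnothing$, Corollary~\ref{card} gives the bound $n$. Otherwise enumerate $\cU\cap M_J$ as $V_1,V_2,\dots$, and define $C^l$ in the same way as $C(\mathbf M)$, but using only $V_1,\dots,V_l$. The complex $C^l$ is pulled back from the finite space which records membership in $\wt V_1,\dots,\wt V_l$. So each $H_j(C^l)$ has a finite filtration with quotients of the form $k_{\wt V\setminus\wt W}$, and $\pd H_j(C^l)\leq n$. The exact sequence
$$0\to\bigoplus_lH_j(C^l)\to\bigoplus_lH_j(C^l)\to H_j(C(\mathbf M))\to 0$$
presenting the colimit gives $\pd H_j(C(\mathbf M))\leq n+1$. By Lemma~\ref{stalk} these sheaves vanish for $j>n-2$. Hence $\pd C(\mathbf M)\leq(n+1)+(n-2)=2n-1$.

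Case 2: $\kappa>\aleph_0$. Take a continuous chain of models $N_\beta$ $(\beta<\kappa)$, each of cardinality less than $\kappa$, whose union contains $\cU\cap M_J$. Let $C_\beta$ be the complex of the cube $(M_T\cap N_\beta)_{T\subseteq J}$. These complexes form a continuous chain with union $C(\mathbf M)$. The quotient $C_{\beta+1}/C_\beta$ is quasi-isomorphic to the cone of $C_\beta\to C_{\beta+1}$. That cone is the complex of a cube with one more coordinate, whose two faces in the new direction are $(M_T\cap N_\beta)$ and $(M_T\cap N_{\beta+1})$. The inductive hypothesis applies to it and to $C_0$, and Lemma~\ref{aus} completes the proof.
\end{proof}

\section{The subanalytic plane}

The language of $\Ran$ is uncountable, so Theorem~\ref{main} does not apply to it. In the plane, however, there is a direct argument.

\begin{thm}\label{plane} $h_2(\Ran)=4$.
\end{thm}

\begin{cor}\label{PFA} Subanalytic sheaves on an $n$-manifold have homological dimension $n+\min(n,m+1)$ whenever $n\leq2$ or $m<n$. For $n=1,2,3,4,\dots$ the values are $2,4,5,6,\dots$ under CH, and $2,4,6,7,\dots$ under PFA.
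\end{cor}

\begin{proof}[Proof of Corollary~\ref{PFA}] Bounded subanalytic subsets of $\R$ are semialgebraic, so the case $n=1$ follows from Theorem~\ref{main}. The other cases are Theorem~\ref{plane} and Corollary~\ref{CH}. Finally, PFA implies $2^{\aleph_0}=\aleph_2$, by a theorem of Todor\v{c}evi\'c and Veli\v{c}kovi\'c (see \cite{Jech}).
\end{proof}

Fix an open $U\subseteq\wt\Omega$, and define $\cU$, $O$, models and $U_M$ as in section 4. The basis $B$ plays no role here.

\begin{defin} A \emph{wall} at a point $e$ is the germ at $e$ of one open side of a smooth analytic arc through $e$, such that this side lies in $O$ near $e$, and each half-branch of the arc has points outside $O$ arbitrarily close to $e$.
\end{defin}

Let $S$ and $S'$ be walls at $e$. By o-minimality, each half-branch bounding $S$ is either contained in $S'$ or disjoint from it near $e$. It has points outside $O$, so it is disjoint from $S'$. As $S'$ is connected, it is therefore contained in $S$ or disjoint from $S$, and the same holds with the roles reversed. Since each wall spans the angle $\pi$, we obtain:

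\begin{obs}\label{walls} Distinct walls at $e$ are disjoint, and there are at most two of them.
\end{obs}

For $V\in\cU$, let $D(V)$ be the set of $e\in\overline V\setminus O$ at which the germ of $V$ is not a union of walls. Away from finitely many points, $\partial V$ is a finite union of smooth analytic arcs, along which $V$ consists of one or both sides. On such an arc $\Gamma$, a point of $D(V)$ is an endpoint of a component of $\Gamma\cap O$. So $D(V)$ is countable, and $D(V)\subseteq M$ whenever $V\in M$.

\begin{lem}\label{trace} For every $V\in\cU$ and every model $M$, the set $\wt V\cap U_M$ is a countable union of basic open sets.
\end{lem}

\begin{proof} It suffices to cover $\wt V\cap U_M$ by countably many $\wt W$ with $W\in\cU\cap M$. Let $p\in\wt V\cap\wt{V'}$, where $V'\in\cU\cap M$, and let $e$ be the center of $p$. The $p$ with $e\in O$ are covered by the rational boxes in $\cU$, so assume that $e\notin O$.

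Suppose first that $e\notin D(V)$. Then $p$ lies in a wall $S$ which is a component of the germ of $V$. If $e\in M$, then $S$ has a representative in $M$, as there are only finitely many walls at $e$. If $e\notin M$, then $e\notin D(V')$, and by Observation~\ref{walls} the wall $S$ is also a component of the germ of $V'$. In either case, for a small rational box $P\ni e$, the set $S\cap P$ belongs to $M$ and is a union of components of $V\cap P$. There are only countably many sets of this form.

It remains to treat each of the countably many $e\in D(V)$. If $e\notin M$, then the germ at $e$ of each member of $\cU\cap M$ is a union of walls, so two such members suffice.

If $e\in M$, let $I$ be one of the finitely many components of the germ of $V$ at $e$. Suppose that $I$ meets a component $I'$ of the germ of some $V'\in\cU\cap M$. Let $\mathcal S$ be the directed set of connected open subanalytic germs at $e$ which contain $I'$ and have a representative in $\cU$. Then $\mathcal S\in M$ and $I\cup I'\in\mathcal S$. The members of $\mathcal S$ are intervals in the circular order of subanalytic half-branches at $e$. That order consists of finitely many pieces, each of which embeds in the ordered field of real Puiseux series. This field has no strictly monotone $\omega_1$-sequence: uncountably many terms would share a denominator and a lower bound for their exponents, and their coefficients would then stabilize one after another. So $\mathcal S$ has a countable cofinal subset, and by elementarity it has one contained in $M$. Hence a single member of $\cU\cap M$ contains the germ $I$.
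\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}] By Theorem~\ref{lower} and Observation~\ref{red}, it suffices to show that $\pd k_U\leq 3$. We prove by induction on $|\cU\cap N|$ that
$$\pd k_{U_N\setminus(U_{M_1}\cup\dots\cup U_{M_r})}\leq 3$$
for all models $N,M_1,\dots,M_r$. The case $N=H(\theta)$, $r=0$ is the desired bound.

If $\cU\cap N$ is countable, adjoin its members one at a time. By Lemma~\ref{trace}, the successive quotients have the form $k_{\wt V\setminus W}$, where $W\subseteq\wt V$ is a countable union of basic open sets. They have $\pd\leq3$ by Corollary~\ref{card}. If $\cU\cap N$ is uncountable, cover it by a continuous chain of models $N_\beta\subseteq N$ of smaller cardinality. The initial term and the successive quotients then fall under the inductive hypothesis, the latter with $N_{\beta+1}$ in place of $N$ and with $N_\beta$ added to the $M_i$. In both cases Lemma~\ref{aus} applies.
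\end{proof}

\section{Open Problems}

Three questions seem to us the natural next ones.

\begin{enumerate}

\item \textit{Is $h_n(\Ran)=2n$ when $3\leq n\leq m$?}

Theorem~\ref{lower} gives the lower bound. The proofs of Lemmas~\ref{interp} and \ref{thin} place a given set in a finite-dimensional family belonging to a smaller model, and this need not be possible for subanalytic sets.

\item \textit{What is the homological dimension of semialgebraic sheaves over a non-archimedean real closed field?}

Section 4 uses the density of the rationals throughout. We expect the answer to involve the cofinalities of the cuts of the field as well as its cardinality.

\item \textit{What is the injective dimension of the subanalytic sheaf of tempered distributions of \cite{KS2}? Does it depend on the continuum?}

The sheaf $F$ of section 3 was built for the purpose, and we do not know whether the sheaves arising in analysis behave in the same way.

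\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Aoki} K. Aoki, \textit{On cohomology of locally profinite sets}, preprint, 2024.

\bibitem{Aus} M. Auslander, \textit{On the dimension of modules and algebras III}, Nagoya Math. J. 9 (1955).

\bibitem{Ber} J. Bergfalk, \textit{Strong homology, derived limits, and set theory}, Fund. Math. 236 (2017).

\bibitem{Dav} R. O. Davies, \textit{Covering the plane with denumerably many curves}, J. London Math. Soc. 38 (1963).

\bibitem{Delfs} H. Delfs, \textit{Homology of Locally Semialgebraic Spaces}, Lecture Notes in Math. 1484, Springer, 1991.

\bibitem{vdD} L. van den Dries, \textit{Tame Topology and O-minimal Structures}, Cambridge Univ. Press, 1998.

\bibitem{EJP} M. J. Edmundo, G. O. Jones and N. J. Peatfield, \textit{Sheaf cohomology in o-minimal structures}, J. Math. Log. 6 (2006).

\bibitem{EP} M. J. Edmundo and L. Prelli, \textit{Sheaves on $\mathcal T$-topologies}, arXiv:1002.0690.

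\bibitem{Gob} R. Goblot, \textit{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. 94 (1970).

\bibitem{Jech} T. Jech, \textit{Set Theory}, 3rd ed., Springer, 2003.

\bibitem{KS1} M. Kashiwara and P. Schapira, \textit{Sheaves on Manifolds}, Springer, 1990.

\bibitem{KS2} M. Kashiwara and P. Schapira, \textit{Ind-sheaves}, Ast\'erisque 271 (2001).

\bibitem{Kur} K. Kuratowski, \textit{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951).

\bibitem{MP} S. Marde\v{s}i\'c and A. V. Prasolov, \textit{Strong homology is not additive}, Trans. Amer. Math. Soc. 307 (1988).

\bibitem{Os} B. L. Osofsky, \textit{Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. 132 (1968).

\bibitem{Pr1} L. Prelli, \textit{Sheaves on subanalytic sites}, arXiv:math/0505498.

\bibitem{Pr2} L. Prelli, \textit{On the homological dimension of o-minimal and subanalytic sheaves}, arXiv:0911.1748.

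\bibitem{PB} J. S. Provan and L. J. Billera, \textit{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. 5 (1980).

\bibitem{Sch} C. Scheiderer, \textit{Quasi-augmented simplicial spaces, with an application to cohomological dimension}, J. Pure Appl. Algebra 81 (1992).

\bibitem{Stacks} The Stacks Project Authors, \textit{The Stacks Project}.

\end{thebibliography}

\end{document}
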